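\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\B}{\mathcal{B}}

\title[A short proof of well-posedness for three-dimensional MEMS]{A short proof of well-posedness for a three-dimensional free boundary model of electrostatic MEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the well-posedness theorem of Lauren\c{c}ot and Walker for a clamped elastic plate driven by the electrostatic field in the three-dimensional region beneath it. Once this region is flattened, the Laplacian differs from a suitable constant coefficient operator by a relative contraction and a compact operator. A Neumann series and the Fredholm alternative then replace the elliptic estimates of the original proof. The plate need not be convex, and the initial deflection may lie in $W_2^s$ for any $s\in(2,4)$. Two points of the original statement need correction, as we show by counterexamples.
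\end{abstract}

\maketitle

\section{Introduction and Main Results}

We study a model of a microelectromechanical system (MEMS) in which a voltage pulls an elastic plate towards a rigid one. Both plates have the shape $D\subset\R^2$. The rigid plate lies at height $z=-1$, and the elastic plate is the graph of a function $u=u(t,x)>-1$. When inertia is neglected, $u$ solves
\begin{equation}\label{u}
\partial_t u+\beta\Delta^2u-\big(\tau+a\|\nabla u\|_2^2\big)\Delta u=-\lambda\,|\nabla_\ve\psi(t,x,u(t,x))|^2\,,\quad x\in D\,,\ t>0\,,
\end{equation}
together with
\begin{equation}\label{bcu}
u=\partial_\nu u=0\ \text{ on }\partial D\,,\qquad u(0)=u^0\ \text{ in } D\,.
\end{equation}
Here $\nabla$ and $\Delta$ act on $x\in D$ only, $\nabla_\ve:=(\ve\nabla,\partial_z)$, and $\|\cdot\|_p$ is the norm of $L_p(D)$. Writing
$$
\Omega(v):=\{(x,z)\in D\times\R\,:\,-1<z<v(x)\}
$$
for the region under a graph, the electrostatic potential $\psi$ is determined at each time by
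\begin{equation}\label{psi}
\ve^2\Delta\psi+\partial_z^2\psi=0\ \text{ in }\Omega(u(t))\,,\qquad \psi=\frac{1+z}{1+u(t,x)}\ \text{ on }\partial\Omega(u(t))\,.
\end{equation}
The aspect ratio $\ve>0$, the bending coefficient $\beta>0$, and the stretching coefficients $\tau,a\ge0$ are fixed. The parameter $\lambda>0$ measures the squared voltage. The model breaks down if $u$ reaches $-1$. Its physical background is surveyed in \cite{LW17}.

Well-posedness of \eqref{u}--\eqref{psi} was established by Lauren\c{c}ot and Walker \cite[Theorem~1.1]{LW16} for convex $D$, following work on two-dimensional devices that began with \cite{ELW}. (Statements and numbering of \cite{LW16} refer to the arXiv version of June 2015.) The difficulty is that $\Omega(u)$ has edges and a top of low regularity, while \eqref{u} requires a trace of $\nabla_\ve\psi$ that depends Lipschitz continuously on $u$. It is overcome in \cite[Section~2]{LW16} in several stages: weak solutions, regularity in convex domains for smoother deflections, a trace interpolation inequality, two energy estimates, an approximation argument, a second use of regularity in convex domains, and a compactness argument. The later papers \cite{LW20,NikI,NikII} quote the outcome, and we know of no other proof. Our purpose is to replace this chain by a perturbation argument resting on one pointwise inequality.

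We assume that
\begin{equation}\label{D}
D\subset\R^2\ \text{ is a bounded domain of class } C^2\,.
\end{equation}
For $s\ge2$ let $W^s_{2,\B}(D):=\{w\in W_2^s(D): w=\partial_\nu w=0\text{ on }\partial D\}$. Let $A=\beta\Delta^2-\tau\Delta$ be the positive self-adjoint operator in $L_2(D)$ with form domain $W^2_{2,\B}(D)$. In \cite{LW16} the semigroup $e^{-tA}$ is taken to have a generator with domain $W_{2,\B}^4(D)$. We make this hypothesis explicit:
\begin{equation}\label{R}
\dom(A)=W^4_{2,\B}(D)\,.
\end{equation}
It holds whenever $\partial D$ is of class $C^4$ \cite[Section~2.5]{GGS}. Given $4\xi\in(2,4)$, we equip $E:=W^{4\xi}_{2,\B}(D)$ with the equivalent norm $\|w\|_E:=\|A^\xi w\|_2$ (see Section~\ref{S3}) and put
$$
S(\kappa):=\{v\in E\,:\,\|v\|_E\le1/\kappa\ \text{ and }\ v\ge-1+\kappa\text{ in }D\}\,,\quad\kappa\in(0,1)\,.
$$

\begin{thm}[{\bf Well-Posedness}]\label{T1}
Assume \eqref{D} and \eqref{R}. Let $4\xi\in(2,4)$, $\lambda>0$, and $u^0\in W^{4\xi}_{2,\B}(D)$ with $u^0>-1$ in $D$.
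\begin{itemize}
\item[(i)] Problem \eqref{u}--\eqref{psi} has exactly one maximal solution $(u,\psi)$ such that
\begin{equation}\label{reg}
u\in C\big([0,T_m),W_2^{4\xi}(D)\big)\cap C\big((0,T_m),W_2^4(D)\big)\cap C^1\big((0,T_m),L_2(D)\big)\,,
\end{equation}
$u(t)>-1$ in $D$, and $\psi(t)\in W_2^2(\Omega(u(t)))$ for $t\in[0,T_m)$.

\item[(ii)] If $T_m<\infty$, then none of the sets $S(\kappa)$ contains $u([0,T_m))$.

\item[(iii)] For each $\kappa\in(0,1/2)$ there is $m_*>0$, independent of $\lambda$ and $u^0$, with the following property. Let $u^0\in S(2\kappa)$ and $\lambda+a\|\nabla u^0\|_2^2\le m_*$. If $a=0$, assume also that
\begin{equation}\label{H}
e^{-tA}u^0\ge-1+2\kappa\ \text{ in } D\,,\quad t\ge0\,.
\end{equation}
Then $T_m=\infty$ and $u(t)\in S(\kappa)$ for all $t\ge0$.

\item[(iv)] If $D$ is a disc and $u^0$ is radial, then $u(t)$ and $\psi(t)$ are radial in $x$ for all $t\in[0,T_m)$.
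\end{itemize}
\end{thm}

This is more general than \cite[Theorem~1.1]{LW16} in that $D$ need not be convex and $4\xi$ need not exceed $7/3$. On the other hand, neither \eqref{R} nor, for $a=0$, \eqref{H} appears in the statement given there. Without them that statement is false.

\begin{thm}[{\bf Counterexamples}]\label{T2}
Let $a=0$ and $4\xi\in(2,4)$.
\begin{itemize}
\item[(i)] Assume \eqref{D} and \eqref{R}. There is a non-negative $u^0\in C_c^\infty(D)$ such that, for each $\kappa\in(0,1)$, the solution leaves $S(\kappa)$ whenever $\lambda$ is small enough.

\item[(ii)] There is a bounded convex domain of class $C^2$ with the following property. For $u^0=0$, each $\kappa\in(0,1)$, and all small enough $\lambda$, no global solution of class \eqref{reg} satisfies $\|u(t)\|_{W_2^{4\xi}(D)}\le1/\kappa$ and $u(t)\ge-1+\kappa$ for all $t\ge0$.
\end{itemize}
\end{thm}

Condition \eqref{H} holds when $u^0$ is small in $W_2^2(D)$, and it is necessary up to the factor $2$. This is explained in Remark~\ref{Rem}, which also gives the version of Theorem~\ref{T1} that is valid without \eqref{R}. We note that \cite{LW20,NikI,NikII} work with boundaries of class $C^4$ at least, and that the global result of \cite{NikII} for hinged plates assumes small data.

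Several ingredients of the proof are borrowed. The flattening of $\Omega(u)$, the use of the analyticity of operator inversion, and the reduction to a semilinear equation come from \cite{ELW,LW16}. Inverting a non-divergence operator by a Neumann series, with the help of an exact $L_2$-identity for second derivatives, is the method of Cordes \cite{Co} and Talenti \cite{Ta}; see also Campanato \cite{Ca}. The mixed term in our identity \eqref{id} corresponds to \cite[Lemma~2.6]{LW16}, where it serves to test the equation with the second vertical derivative of the solution. Our contribution is to apply Cordes' method with the comparison operator $\ve^2\Delta+K\partial_\eta^2$ for \emph{large} $K$, which succeeds however steep the plate is. Moreover, no constant has to be tracked, since the bounds needed for the evolution follow from compactness.

Section~\ref{S2} treats the potential and contains the main idea, Lemma~\ref{iso}. Theorem~\ref{T1} is deduced in Section~\ref{S3}. The counterexamples are given in Section~\ref{S4} and play no part in that proof. No result of \cite{LW16} is used.

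\section{The Electrostatic Potential}\label{S2}

In this section we assume only \eqref{D}. Fix $q\in(2,\infty)$, so that $W_q^2(D)$ embeds in $C^1(\bar D)$. For $v$ in the open set
$$
\mathcal O:=\{v\in W_q^2(D)\,:\,\min_{\bar D}v>-1\}
$$
we consider
\begin{equation}\label{psiv}
\ve^2\Delta\psi_v+\partial_z^2\psi_v=0\ \text{ in }\Omega(v)\,,\qquad\psi_v=\frac{1+z}{1+v}\ \text{ on }\partial\Omega(v)\,.
\end{equation}
By Green's formula, this problem has at most one solution in $W_2^2(\Omega(v))$. Everything we need about it is contained in the next result.

\begin{prop}\label{P}
For each $v\in\mathcal O$, problem \eqref{psiv} has a unique solution $\psi_v\in W_2^2(\Omega(v))$, and the map
$$
g:\mathcal O\to L_2(D)\,,\qquad g(v)(x):=|\nabla_\ve\psi_v(x,v(x))|^2\,,
$$
is analytic.
\end{prop}

We work in the cylinder $\Omega:=D\times(0,1)$ with variables $(x,\eta)$. We write $\|\cdot\|$ for the norm of $L_2(\Omega)$ and set $X:=\{w\in W_2^2(\Omega):w=0\text{ on }\partial\Omega\}$. The first lemma handles coefficients that contain second derivatives of $v$.

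\begin{lem}\label{mult}
For $f\in L_q(D)$, the map $w\mapsto fw$ is compact from $W_2^1(\Omega)$ to $L_2(\Omega)$, with norm at most $c\|f\|_q$.
\end{lem}

\begin{proof}[{\bf Proof}]
H\"older's inequality and the embedding of $W_2^1(D)$ in $L_{2q/(q-2)}(D)$ give $\|fw(\cdot,\eta)\|_2\le c\|f\|_q\|w(\cdot,\eta)\|_{W_2^1(D)}$ for a.e. $\eta$. Squaring and integrating yields the bound. The map is compact for bounded $f$ by Rellich's theorem, and hence for all $f\in L_q(D)$ by density.
\end{proof}

For $v\in\mathcal O$ put
$$
h:=1+v\,,\qquad b:=\frac{\nabla v}{h}\in W_q^1(D)\,,\qquad f_v:=\ve^2\big(|b|^2-\operatorname{div}b\big)\in L_q(D)\,.
$$
The map $T_v(x,z):=(x,(1+z)/h(x))$ is a $C^1$-diffeomorphism from $\overline{\Omega(v)}$ onto $\overline\Omega$. Composition with it therefore preserves $W_2^1$ and commutes with traces. For $w\in W_2^2(\Omega)$,
\begin{equation}\label{chain}
\nabla_\ve(w\circ T_v)=(G_vw)\circ T_v\,,\qquad G_vw:=\big(\ve\nabla w-\ve\eta\,b\,\partial_\eta w\,,\ h^{-1}\partial_\eta w\big)\,.
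\end{equation}
Lemma~\ref{mult} shows that $G_vw\in W_2^1(\Omega)$. Thus $w\circ T_v\in W_2^2(\Omega(v))$, and differentiating once more gives
\begin{equation}\label{conj}
(\ve^2\Delta+\partial_z^2)(w\circ T_v)=(\mathcal L_vw)\circ T_v\,,
\end{equation}
where
$$
\mathcal L_vw:=\ve^2\Delta w-2\ve\,p\cdot\nabla\partial_\eta w+\sigma\,\partial_\eta^2w+\eta f_v\,\partial_\eta w\,,\qquad p:=\ve\eta\,b\,,\quad\sigma:=h^{-2}+|p|^2\,.
$$
We shall compare $\mathcal L_v$ with the constant coefficient operators of the next lemma.

\begin{lem}\label{flat}
For $K>0$, the operator $\Delta_K:=\ve^2\Delta+K\partial_\eta^2$ is an isomorphism from $X$ onto $L_2(\Omega)$, and
\begin{equation}\label{id}
\|\Delta_Kw\|^2=\ve^4\|\Delta w\|^2+2K\ve^2\|\nabla\partial_\eta w\|^2+K^2\|\partial_\eta^2w\|^2\,,\quad w\in X\,.
\end{equation}
\end{lem}

\begin{proof}[{\bf Proof}]
Let $(e_j)$ be an orthonormal basis of $L_2(D)$ formed by Dirichlet eigenfunctions of $-\Delta$, with eigenvalues $\mu_j$. By \eqref{D} and \cite[Theorem~8.12]{GT}, $e_j\in W_2^2(D)$, and $\|f\|_{W_2^2(D)}\le c\|\Delta f\|_2$ for all $f\in W_2^2(D)$ vanishing on $\partial D$.

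The functions $e_{jk}:=\sqrt2\,e_j(x)\sin(k\pi\eta)\in X$ form an orthonormal basis of $L_2(\Omega)$, and $-\Delta_Ke_{jk}=(\ve^2\mu_j+Kk^2\pi^2)e_{jk}$. For a finite sum $w=\sum w_{jk}e_{jk}$, the identity \eqref{id} is obtained by expanding the square in
$$
\|\Delta_Kw\|^2=\sum(\ve^2\mu_j+Kk^2\pi^2)^2w_{jk}^2\,.
$$
Together with the above estimate on each horizontal slice, it gives $\|w\|_{W_2^2(\Omega)}\le c\|\Delta_Kw\|$. Hence $\Delta_K$ maps the closure $X_0\subset X$ of the finite sums isomorphically onto $L_2(\Omega)$, and \eqref{id} holds on $X_0$. Since $\Delta_K$ is injective on $X$ by Green's formula, $X_0=X$.
\end{proof}

\begin{lem}\label{iso}
For each $v\in\mathcal O$, the operator $\mathcal L_v$ is an isomorphism from $X$ onto $L_2(\Omega)$.
\end{lem}

\begin{proof}[{\bf Proof}]
Choose $K:=\max_{\overline\Omega}(h\sigma)^2$ and write
$$
\mathcal L_v=\Delta_K+R+\eta f_v\partial_\eta\,,\qquad Rw:=-2\ve\,p\cdot\nabla\partial_\eta w+(\sigma-K)\,\partial_\eta^2w\,.
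$$
By the Cauchy--Schwarz inequality, a.e. in $\Omega$,
$$
|Rw|^2\le\Big[\frac{2|p|^2}{K}+\Big(1-\frac\sigma K\Big)^2\Big]\Big(2K\ve^2|\nabla\partial_\eta w|^2+K^2|\partial_\eta^2w|^2\Big)\,.
$$
Since $\sigma-|p|^2=h^{-2}$ and $\sigma^2\le Kh^{-2}$, the square bracket equals
$$
1-\frac{2}{Kh^2}+\frac{\sigma^2}{K^2}\le1-\frac1{K\|h\|_\infty^2}=:\theta^2<1\,.
$$
Integrating and using \eqref{id}, we get $\|Rw\|\le\theta\|\Delta_Kw\|$ for $w\in X$. Hence $\Delta_K+R=(1+R\Delta_K^{-1})\Delta_K$ is an isomorphism, by the Neumann series.

The remaining term $\eta f_v\partial_\eta$ is compact from $X$ to $L_2(\Omega)$ by Lemma~\ref{mult}. By the Fredholm alternative, it suffices to show that $\mathcal L_v$ is injective. If $w\in X$ and $\mathcal L_vw=0$, then by \eqref{conj} the function $w\circ T_v\in W_2^2(\Omega(v))$ solves the equation in \eqref{psiv} with zero boundary values. So $w=0$.
\end{proof}

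\begin{proof}[{\bf Proof of Proposition~\ref{P}}]
As $\mathcal L_v\eta=\eta f_v$, the function
$$
\phi_v:=\eta-\mathcal L_v^{-1}(\eta f_v)\in W_2^2(\Omega)
$$
satisfies $\mathcal L_v\phi_v=0$ in $\Omega$ and $\phi_v=\eta$ on $\partial\Omega$. By \eqref{conj} and \eqref{chain}, $\psi_v:=\phi_v\circ T_v$ solves \eqref{psiv}, and $g(v)=|(G_v\phi_v)(\cdot,1)|^2$.

The maps $v\mapsto h^{-1}\in C(\bar D)$, $v\mapsto b\in C(\bar D)$, and $v\mapsto f_v\in L_q(D)$ are analytic on $\mathcal O$. By Lemma~\ref{mult}, so is $v\mapsto\mathcal L_v\in\mathcal L(X,L_2(\Omega))$. Since operator inversion is analytic, $v\mapsto\phi_v\in W_2^2(\Omega)$ is analytic. The trace $w\mapsto w(\cdot,1)$ is bounded from $W_2^1(\Omega)$ to $L_4(D)$ \cite[Chapter~2, Theorem~4.2]{Ne}. Thus $v\mapsto(G_v\phi_v)(\cdot,1)$ is analytic with values in $L_4(D)$, and $g$ is analytic with values in $L_2(D)$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S3}

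We begin with the standard identification
\begin{equation}\label{dom}
\dom(A^\xi)=W_{2,\B}^{4\xi}(D)=E\,,
\end{equation}
with equivalent norms. To see it, let $P$ be the projection of $W_2^2(D)$ onto $W^2_{2,\B}(D)=\dom(A^{1/2})$ that is orthogonal for the bilinear form of $A$. On $W_2^4(D)$ it is given by $Pw=A^{-1}(\beta\Delta^2w-\tau\Delta w)$, so it is bounded on that space too, by \eqref{R}. Interpolation of complemented subspaces and of domains of powers \cite[1.17.1, 1.18.10]{Tr} then gives
$$
\dom(A^\xi)=[W^2_{2,\B}(D),W^4_{2,\B}(D)]_{2\xi-1}=[W_2^2(D),W_2^4(D)]_{2\xi-1}\cap W^2_{2,\B}(D)=E\,.
$$
Since $A\ge\omega$ for some $\omega>0$, the spectral theorem yields
\begin{equation}\label{sg}
\|e^{-tA}\|_{\mathcal L(E)}\le1\,,\qquad\int_0^\infty\|e^{-tA}\|_{\mathcal L(L_2(D),E)}\,\rd t<\infty\,.
\end{equation}

Fix $q>2$ with $4\xi>3-2/q$, so that $E$ embeds compactly in $W_q^2(D)$. By Proposition~\ref{P}, the map
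$$
F(v):=-\lambda g(v)+a\|\nabla v\|_2^2\,\Delta v
$$
is locally Lipschitz continuous from the open subset $U:=E\cap\mathcal O$ of $E$ to $L_2(D)$. The closure of $S(\kappa)$ in $W_q^2(D)$ is a compact subset of $\mathcal O$, on which $g$ is bounded. Using also $\|\nabla v\|_2^2\le\|v\|_2\|\Delta v\|_2$, we obtain
\begin{equation}\label{bd}
\|g(v)\|_2\le C_\kappa\,,\qquad\|F(v)\|_2\le C_\kappa\big(\lambda+a\|v\|_2\big)\,,\qquad v\in S(\kappa)\,.
\end{equation}
Here and below, $C_\kappa$ denotes constants independent of $\lambda$, $a$, $u^0$, and $t$.

\medskip

(i) We have $u^0\in U$. By Proposition~\ref{P}, a pair $(u,\psi)$ in the stated class solves \eqref{u}--\eqref{psi} exactly when $\psi(t)=\psi_{u(t)}$ and
\begin{equation}\label{CP}
\partial_tu+Au=F(u)\,,\quad t>0\,,\qquad u(0)=u^0\,.
\end{equation}
We now use the basic theorem on semilinear parabolic equations \cite[Lemma~3.3.2, Theorems~3.3.3 and~3.5.2]{He}. It applies when $A$ is sectorial, $\xi<1$, and $F$ is locally Lipschitz continuous from an open set $U\subset\dom(A^\xi)$ to $L_2(D)$. It states that, for $u^0\in U$, the equation
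\begin{equation}\label{Du}
u(t)=e^{-tA}u^0+\int_0^te^{-(t-s)A}F(u(s))\,\rd s
\end{equation}
has a unique maximal solution $u\in C([0,T_m),U)$. It also states that $u\in C([0,T),U)$ solves \eqref{Du} if and only if it belongs to $C((0,T),\dom(A))\cap C^1((0,T),L_2(D))$ and solves \eqref{CP}. In view of \eqref{R} and \eqref{dom}, this proves~(i).

\medskip

(ii) Suppose that $T_m<\infty$ and $u([0,T_m))\subset S(\kappa)$. Then $F(u)$ is bounded in $L_2(D)$ by \eqref{bd}. By \eqref{sg}, the right-hand side of \eqref{Du} is continuous in $E$ on the closed interval $[0,T_m]$. Its value at $T_m$ lies in $S(\kappa)\subset U$. Restarting from this value extends $u$, a contradiction.

\medskip

(iii) Put $m:=\lambda+a\|\nabla u^0\|_2^2$, and suppose that $u([0,t])\subset S(\kappa)$ for some $\kappa\in(0,1)$. We test \eqref{CP} with $u$, noting that the stretching term has a favorable sign. By \eqref{bd},
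$$
\frac12\frac{\rd}{\rd s}\|u\|_2^2+\omega\|u\|_2^2\le C_\kappa\lambda\|u\|_2\,,
$$
whence $\|u(s)\|_2\le\|u^0\|_2+C_\kappa\lambda$ for $s\le t$. Poincar\'e's inequality gives $a\|u^0\|_2\le c\sqrt{am}$. Thus \eqref{sg}, \eqref{bd}, and \eqref{Du} imply
\begin{equation}\label{close}
\|u(t)-e^{-tA}u^0\|_E\le C_\kappa\big(m+am+\sqrt{am}\big)\,.
\end{equation}

Now let $\kappa<1/2$ and $u^0\in S(2\kappa)$. If $a>0$, then \eqref{H} holds automatically for small $m$. Indeed, with $\vartheta:=1-1/(2\xi)>0$,
\begin{equation}\label{auto}
\|e^{-tA}u^0\|_\infty\le c\|A^{1/2}u^0\|_2\le c\|u^0\|_2^{\vartheta}\|u^0\|_E^{1-\vartheta}\le C_\kappa(m/a)^{\vartheta/2}\,.
\end{equation}
So, whether or not $a=0$, \eqref{sg} gives $e^{-tA}u^0\in S(2\kappa)$ for all $t\ge0$ when $m_*$ is small.

As $E$ embeds in $C(\bar D)$, we can decrease $m_*$ so that \eqref{close} forces $u(t)\in S(3\kappa/2)$ whenever $u([0,t])\subset S(\kappa)$. The set $S(3\kappa/2)$ is closed, contains $u^0$, and lies in the interior of $S(\kappa)$. By continuity, $u$ never leaves $S(\kappa)$, and $T_m=\infty$ by~(ii).

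\medskip

(iv) A rotation of $x$ about the center of $D$ fixes $u^0$ and maps solutions to solutions. By uniqueness it fixes $(u,\psi)$. \qed

\begin{rem}\label{Rem}
{\rm
(a) The first inequality in \eqref{auto} shows that \eqref{H} holds if $u^0$ is small in $W_2^2(D)$. Conversely, if $a=0$ and the conclusion of (iii) holds for arbitrarily small $\lambda$, then \eqref{close} gives $e^{-tA}u^0\ge-1+\kappa$ for all $t\ge 0$. The number $m_*$ depends on the fixed data, including $a$. When \eqref{H} is assumed, \eqref{close} allows the choice $m_*=c_\kappa/(1+a)$ with $c_\kappa>0$ independent of $a\ge0$.

(b) The choice of norm on $W_2^{4\xi}(D)$, which is left open in \cite{LW16}, affects only the constant in~(iii). For any other equivalent norm the same proof gives the bound $N/\kappa$ in place of $1/\kappa$, where $N:=\sup_{t\ge0}\|e^{-tA}\|_{\mathcal L(E)}$.

(c) Under \eqref{D} alone, Theorem~\ref{T1} holds with $\dom(A^\xi)$ and $\dom(A)$ in place of $W_{2,\B}^{4\xi}(D)$ and $W_2^4(D)$. Indeed, the proof only requires that $\dom(A^\xi)$ embed compactly in $W_q^2(D)$ for some $q>2$. This follows by interpolation, because on a bounded Lipschitz domain every $w\in W_{2,\B}^2(D)$ with $\Delta^2w\in L_2(D)$ belongs to $W_2^s(D)$ for $s<5/2$ \cite{AP}.
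}
\end{rem}

\section{Proof of Theorem~\ref{T2}}\label{S4}

(i) We use the classical fact that $e^{-tA}$ does not preserve positivity. Choose $x^0\in D$ and a non-negative $w\in C_c^\infty(D)$ equal to $(x_1-x_1^0)^4$ near $x^0$. Since $w\in\dom(A^2)$, the map $t\mapsto e^{-tA}w$ is of class $C^1$ on $[0,\infty)$ with values in $\dom(A)\subset C(\bar D)$. Hence
$$
(e^{-tA}w)(x^0)=-24\beta t+o(t)\quad\text{as }t\to0\,.
$$
So some positive multiple $u^0$ of $w$ satisfies $(e^{-t_0A}u^0)(x^0)=-2$ for some $t_0>0$. If $u$ stays in $S(\kappa)$, then $T_m=\infty$, and \eqref{close} gives $u(t_0,x^0)\le-2+C_\kappa\lambda$. This is impossible for small $\lambda$. Note that $u^0\in S(2\kappa)$ for all small $\kappa$.

\medskip

(ii) Let $\partial D$ be the curve whose curvature, as a function of arc length, is
$$
k(s):=1+\frac12\sum_{n\ge1}n^{-2}\cos(2^ns)\,,\quad s\in\R/2\pi\mathbb Z\,.
$$
As $k$ is continuous, positive, and $\pi$-periodic with mean $1$, the curve closes up and bounds a convex domain of class $C^2$. Since $\sum2^nn^{-4}=\infty$, we have $k\notin W_2^{1/2}(\partial D)$. Translating $k$ by a dyadic multiple of $2\pi$ changes it only by a trigonometric polynomial. Therefore $k$ is not of class $W_2^{1/2}$ on any arc.

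Let $w\in W_{2,\B}^4(D)\subset C^2(\bar D)$, with Hessian $H$. Denote the unit tangent and the inner normal by $\mathbf t$ and $\mathbf n$, so that $\mathbf t'=k\mathbf n$. Differentiating $\nabla w=0$ along $\partial D$ gives $H\mathbf t=0$, that is, $H=(\Delta w)\,\mathbf n\otimes\mathbf n$ on $\partial D$. Differentiating $H\mathbf t=0$ gives
$$
k\,\Delta w=-\nabla^3w(\mathbf t,\mathbf t,\mathbf n)\in W_2^{1/2}(\partial D)\,.
$$
If $\Delta w$ had no zero on some closed arc, then $1/\Delta w$ would be of class $W_2^1$ there, hence a multiplier of $W_2^{1/2}$. This would contradict the choice of $k$. Thus $H=0$ on $\partial D$ and $x\cdot\nabla w\in W^2_{2,\B}(D)$. Integration by parts yields the Rellich--Pohozaev identity without boundary term:
\begin{equation}\label{Q}
Q(w):=\int_D(Aw)\,(x\cdot\nabla w)\,\rd x=\beta\|\Delta w\|_2^2\ge0\,,\quad w\in W^4_{2,\B}(D)\,.
\end{equation}
The quadratic form $Q$ is continuous on $\dom(A)$, and $w_0:=A^{-1}1$ satisfies
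$$
Q(w_0)=-2\int_Dw_0\,\rd x=-2\|A^{1/2}w_0\|_2^2<0\,.
$$
In particular, \eqref{R} fails.

Suppose now that solutions $u_\lambda$ as in (ii) exist along a sequence $\lambda\to0$. Their values lie in a compact subset of $\mathcal O$, so $g(u_\lambda)$ is bounded in $L_2(D)$ by Proposition~\ref{P}. By \eqref{Du}, $u_\lambda\to0$ in $W_2^2(D)$, uniformly in $t$. By compactness the same holds in $W_q^2(D)$. Hence $g(u_\lambda)\to g(0)=1$ in $L_2(D)$, uniformly in $t$.

The functions $y_\lambda:=-u_\lambda/\lambda$ and $y_0(t):=w_0-e^{-tA}w_0$ vanish at $t=0$, and $(\partial_t+A)(y_\lambda-y_0)=g(u_\lambda)-1$. Since $A$ is self-adjoint and positive,
$$
\int_0^T\|A(y_\lambda-y_0)\|_2^2\,\rd t\le\int_0^T\|g(u_\lambda)-1\|_2^2\,\rd t\longrightarrow0\,,\quad T>0\,.
$$
By \eqref{reg} and \eqref{Q} we have $Q(y_\lambda(t))\ge0$ for $t>0$. It follows that $\int_0^TQ(y_0(t))\,\rd t\ge0$ for all $T>0$. But $Q(y_0(t))\to Q(w_0)<0$ as $t\to\infty$, a contradiction. \qed

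\end{document}
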